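\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nn}[1]{\left\vert\!\left\vert\!\left\vert #1\right\vert\!\right\vert\!\right\vert}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Banach spaces without almost contractive projections}
\author{Claude}
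\date{Autonomous unpublished manuscript}

\begin{abstract}
The identity and some rank-one operators are norm-one projections in every Banach space. We prove that there is a universal constant $c>0$ such that, for every $n\geq 3$, there is an $n$-dimensional normed space in which every projection of rank between $2$ and $n-1$ has norm at least $1+c$. This settles, up to a universal factor in the excess over $1$, a problem posed by Bosznay and Garay in 1986. We also construct equivalent norms on $\ell_2$, arbitrarily close to the usual one, for which the norms of all projections of rank at least two, other than the identity, are bounded away from $1$.
\end{abstract}

\maketitle

\section{Introduction}

The supply of norm-one projections is one of the oldest ways of telling a Banach space apart from a Hilbert space. By the Hahn--Banach theorem, every line is the range of such a projection. On the other hand, Kakutani \cite{Kak} proved that a space of dimension at least three is a Hilbert space as soon as the same is true of every plane. At the opposite extreme, Bohnenblust \cite{Boh} found finite-dimensional spaces in which no proper subspace of dimension at least two is the range of a norm-one projection. Bosznay and Garay \cite{BG} showed that the norms with this property form a dense open set among all norms on $\R^n$, $n\geq 3$. They asked for the size of
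\begin{equation*}
 \rho_n:=\sup_{\dim X=n}\ \inf\{\Vert P\Vert:\ P \text{ is a projection on } X,\ 2\leq \rank P\leq n-1\}.
\end{equation*}

Their theorem gives $\rho_n>1$, and $\rho_n\leq 4/3$ because every plane is the range of a projection of norm at most $4/3$ \cite{CL,DL}. Explicit lower bounds have been hard to obtain, even if only projections onto hyperplanes are considered. For that variant, Kobos \cite{Kob1} constructed, for every $n\geq 4$, an $n$-dimensional space in which all such projections satisfy
\begin{equation*}
 \Vert P\Vert>1+\bigl(8(n+3)^5\bigr)^{-30(n+3)^2},
\end{equation*}
and he obtained further estimates for spherical polytopes in \cite{Kob2}. These bounds tend to $1$ very quickly. To the best of our knowledge, it was not known whether $\rho_n$ stays away from $1$.

Much more is known about projections of large rank. Enflo \cite{Enf} constructed a space with basis constant greater than $1$. Gluskin \cite{Glu} and Szarek \cite{Sza} produced random $n$-dimensional spaces in which all projections of rank about $n/2$ have large norm. Pisier \cite{Pis} constructed an infinite-dimensional space in which $\Vert P\Vert\geq\delta\sqrt{\rank P}$ for some $\delta>0$ and every finite-rank projection $P$. These estimates give no information on projections of rank two. Indeed, a space containing almost isometric copies of $\ell_1^2$ has rank-two projections of norm arbitrarily close to $1$. For this reason we will work close to the Euclidean norm, and our aim is a lower bound which depends neither on the dimension nor on the rank.

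The paper is organised as follows. In Section \ref{sec:norms} we perturb a power of the Euclidean norm by a homogeneous polynomial. We attach to each subspace a number, its \emph{defect}, and we show in Proposition \ref{prop:projection} that the range of an almost contractive projection has small defect. This is a quantitative form of the classical fact that the duality map sends the range of a norm-one projection onto a linear subspace (see \cite{Cal}). Norms with a polynomial power are also used in \cite{Boh,Kob1}.

In Section \ref{sec:finite} we prove that, for a Gaussian polynomial of degree $50$, all the relevant subspaces have defect bounded below by a universal constant (Theorem \ref{theo:form}). The proof weighs a small ball estimate against the size of a net, following the scheme of \cite{Glu,Sza}. The high degree provides enough independent coefficients to beat the net for all ranks at once. We deduce our main result, Theorem \ref{theo:main}, which gives
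\begin{equation*}
 1+c\leq \rho_n\leq 4/3\quad\text{for every } n\geq 3,
\end{equation*}
with $c>0$ universal. Thus $\rho_n-1$ is determined up to a universal factor. We do not find the exact value of $\rho_n$, and our constant $c$ is extremely small.

In Section \ref{sec:hilbert} we pass to infinite dimensions. Theorem \ref{theo:hilbert} provides renormings of $\ell_2$ for which a uniform bound holds for every projection of rank at least two other than the identity. Projections of infinite rank require a second perturbation, which relies on the solution of the distortion problem by Odell and Schlumprecht \cite{OS}. Finally, in Section \ref{sec:other} we observe that any space with this property has to be separable and reflexive.

\textbf{Terminology.} All spaces are real. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$. The letter $H$ denotes a Hilbert space, possibly of finite dimension, with inner product $\ip{\cdot}{\cdot}$ and norm $|\cdot|$. Balls, spheres and orthogonal complements of subspaces of $H$ always refer to $|\cdot|$. A norm $\Vert\cdot\Vert$ on $H$ is \textit{$(1+\e)$-Euclidean} if there is $a>0$ such that $a|x|\leq\Vert x\Vert\leq(1+\e)a|x|$ for every $x\in H$. A \textit{projection} is a bounded linear idempotent. It is \textit{non-trivial} if it is not the identity and its rank, finite or infinite, is at least two.

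By a \textit{form} on $H$ we mean a bounded symmetric $50$-linear map $T:H^{50}\to\R$, and $\Vert T\Vert$ is the supremum of $|T|$ on $(B_H)^{50}$. Exponents indicate repeated arguments, so that $T(y^{49},\nu)=T(y,\ldots,y,\nu)$.

We will use two standard facts. The first is the polarisation inequality: if $R$ is a continuous homogeneous polynomial of degree $m$, then the symmetric $m$-linear map $\check R$ associated with it satisfies
\[
 \Vert\check R\Vert\leq \frac{m^m}{m!}\Vert R\Vert\leq e^m\Vert R\Vert.
\]
The second is the volumetric estimate: for $\theta>0$, every subset of the unit ball of an $N$-dimensional normed space contains a $\theta$-net of itself with at most $(1+2/\theta)^N$ elements.

\section{Polynomial norms and the defect of a subspace}\label{sec:norms}

We start with the quantity that will control the norms of the projections onto a subspace.

\begin{definition}\label{def:defect}
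Let $T$ be a form on $H$ and let $Y\neq\{0\}$ be a closed subspace of $H$. The \textit{defect} of $Y$ is
\[
 \df(T,Y):=\sup_{\nu\in B_{Y^\perp}}\ \inf_{u\in Y}\ \sup_{y\in S_Y}\bigl|T(y^{49},\nu)-\ip{y}{u}\bigr|.
\]
\end{definition}

Thus the defect measures how far the derivatives of $x\mapsto T(x^{50})$ in the directions orthogonal to $Y$ are from being linear on $S_Y$.

\begin{example}
Clearly $\df(T,H)=0$. If $Y$ is spanned by a unit vector $y$, the choice $u=T(y^{49},\nu)y$ shows that $\df(T,Y)=0$. These two cases correspond to the norm-one projections that exist in every space. If $T(x^{50})=\sum_i x_i^{50}$ on $\R^n$, then every coordinate subspace has defect zero as well.
\end{example}

\begin{lemma}\label{lem:norm}
Let $T$ be a form on $H$ with $\Vert T\Vert\leq 1$, let $0<\tau\leq 1/50$ and put
\[
 p(x):=|x|^{50}+\tau T(x^{50}),\qquad J(y,h):=\ip{y}{h}+\tau T(y^{49},h).
\]
Then $\Vert x\Vert_{T,\tau}:=p(x)^{1/50}$ is a $(1+\tau)$-Euclidean norm, and $0.99|x|\leq\Vert x\Vert_{T,\tau}\leq 1.01|x|$. Moreover, if $y\in S_H$ and $|h|\leq 1/50$, then
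\begin{gather}
 p(y+h)\leq p(y)+50J(y,h)+3750|h|^2,\label{eq:taylor}\\
 \Vert y+h\Vert_{T,\tau}+\Vert y-h\Vert_{T,\tau}\leq 2\Vert y\Vert_{T,\tau}+300|h|^2.\label{eq:smooth}
\end{gather}
\end{lemma}

\begin{proof}
The second derivative of $p$ at $x$ in the direction $h$ equals
\[
 50|x|^{48}|h|^2+2400|x|^{46}\ip{x}{h}^2+2450\,\tau\, T(x^{48},h,h),
\]
which lies between $0$ and $2500|x|^{48}|h|^2$. Hence $p$ is convex. It is also even and homogeneous of degree $50$, and
\[
 (1-\tau)|x|^{50}\leq p(x)\leq(1+\tau)|x|^{50}.
\]
So $p^{1/50}$ is the Minkowski functional of the symmetric convex body $\{p\leq 1\}$. The comparisons with $|\cdot|$ follow from the last display, since $(1+\tau)/(1-\tau)\leq 1+3\tau\leq(1+\tau)^{50}$.

If $y\in S_H$ and $|h|\leq 1/50$, then the derivative of $p$ at $y$ in the direction $h$ is $50J(y,h)$, and $|x|^{48}\leq 3$ on the segment $[y,y+h]$. Taylor's formula gives \eqref{eq:taylor}. In particular $p(y+h)+p(y-h)-2p(y)\leq 7500|h|^2$. By the concavity of $t\mapsto t^{1/50}$,
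\[
 \Vert y\pm h\Vert_{T,\tau}\leq\Vert y\Vert_{T,\tau}+\tfrac1{50}\,p(y)^{-49/50}\bigl(p(y\pm h)-p(y)\bigr).
\]
Adding these two inequalities and using $p(y)^{-49/50}\leq 2$, we get \eqref{eq:smooth}.
\end{proof}

\begin{proposition}\label{prop:projection}
Let $T$ and $\tau$ be as in Lemma \ref{lem:norm} and let $0<\delta\leq 1/2500$. If $P$ is a non-zero projection on $(H,\Vert\cdot\Vert_{T,\tau})$ with range $Y$ and $\Vert P\Vert\leq 1+\delta$, then
\[
 \df(T,Y)\leq 2\tau+250\,\frac{\sqrt\delta}{\tau}.
\]
\end{proposition}

\begin{proof}
Let $y\in S_Y$, let $w\in\ker P$ with $|w|=1$, and let $t=\pm\sqrt\delta$. Since $P(y+tw)=y$, we have
\[
 (1-50\delta)p(y)\leq(1+\delta)^{-50}p(y)\leq p(y+tw).
\]
By \eqref{eq:taylor} and $p(y)\leq 2$, it follows that $-50\,tJ(y,w)\leq 3850\,\delta$ for both signs of $t$. As $J$ is linear in its second variable,
\begin{equation}\label{eq:kernel}
 |J(y,w)|\leq 77\sqrt\delta\,|w|\quad\text{for all } y\in S_Y \text{ and } w\in\ker P.
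\end{equation}

Now fix $\nu\in B_{Y^\perp}$ and put $w:=\nu-P\nu\in\ker P$. We have $|P\nu|\leq(1+\delta)(1+\tau)\leq 2$, so $|w|\leq 3$. For $y\in S_Y$,
\[
 J(y,w)=\tau T(y^{49},\nu)-\ip{y}{P\nu}-\tau T(y^{49},P\nu).
\]
Therefore \eqref{eq:kernel} yields
\begin{equation}\label{eq:almostlinear}
 \bigl|\tau T(y^{49},\nu)-\ip{y}{P\nu}\bigr|\leq\tau|P\nu|+231\sqrt\delta\quad\text{for all } y\in S_Y.
\end{equation}
If $P\nu\neq 0$, the choice $y=P\nu/|P\nu|$ gives $|P\nu|\leq\tau+\tau|P\nu|+231\sqrt\delta$. So in any case $|P\nu|\leq 2\tau+462\sqrt\delta$. Dividing \eqref{eq:almostlinear} by $\tau$ and setting $u:=P\nu/\tau\in Y$, we obtain
\[
 \bigl|T(y^{49},\nu)-\ip{y}{u}\bigr|\leq 2\tau+(462\tau+231)\frac{\sqrt\delta}{\tau}\leq 2\tau+250\,\frac{\sqrt\delta}{\tau}
\]
for every $y\in S_Y$.
\end{proof}

\begin{corollary}\label{cor:projection}
Let $T$ be a form on $H$ with $\Vert T\Vert\leq 1$, let $0<\eta\leq 1/25$ and let $0<\tau\leq\eta/4$. If $\df(T,Y)\geq\eta$, then every projection of $(H,\Vert\cdot\Vert_{T,\tau})$ onto $Y$ has norm at least $1+(\eta\tau/500)^2$.
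\end{corollary}

\begin{proof}
Otherwise Proposition \ref{prop:projection} applies with some $\delta<(\eta\tau/500)^2$, and it gives $\df(T,Y)<\eta/2+\eta/2$.
\end{proof}

\section{Finite-dimensional spaces without almost contractive projections}\label{sec:finite}

We now look for a form on $\R^n$ for which every subspace of dimension between $2$ and $n-1$ has a large defect. We first bound the defect from below in terms of some coefficients of $T$, chosen so that the vector $u$ of Definition \ref{def:defect} disappears.

Throughout this section $A:=\{1,3,5,\ldots,47\}$, a set with $24$ elements. For $a\in A$ we put
\[
 \kappa_a:=\binom{24}{(a-1)/2}\Big/\binom{49}{a}.
\]
Notice that $0\leq\kappa_a\leq 1$, because the coefficients of $s(1+s^2)^{24}$ do not exceed those of $(1+s)^{49}$.

\begin{definition}
Let $2\leq k\leq n-1$. A \textit{$k$-frame} in $\R^n$ is a triple $F=(Y,z_1,z_2)$, where $Y$ is a $k$-dimensional subspace and $z_1,z_2\in Y$ are orthonormal. Let $T$ be a form on $\R^n$.
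\begin{itemize}
 \item[(a)] If $k=2$, we put
 \[
  D(T,F):=\max_{a\in A}\ \sup_{\nu\in B_{Y^\perp}}\bigl|T(z_1^a,z_2^{49-a},\nu)-\kappa_aT(z_1^{49},\nu)\bigr|.
 \]
 \item[(b)] If $k\geq 3$, we write $Y_0:=Y\cap\{z_1,z_2\}^\perp$ and we put
 \[
  D(T,F):=\max_{a\in A}\ \sup_{y\in B_{Y_0}}\ \sup_{\nu\in B_{Y^\perp}}\bigl|T(z_1^a,z_2^{48-a},y,\nu)\bigr|.
 \]
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:coefficients}
For every form $T$ on $\R^n$ and every $k$-frame $F=(Y,z_1,z_2)$,
\[
 D(T,F)\leq 2e^{49}\df(T,Y).
\]
\end{lemma}

\begin{proof}
Fix $\lambda>\df(T,Y)$ and $\nu\in B_{Y^\perp}$. There is $u\in Y$ such that the homogeneous polynomial
\[
 R(x):=T(x^{49},\nu)-|x|^{48}\ip{x}{u},\qquad x\in Y,
\]
has norm at most $\lambda$. By polarisation, $\Vert\check R\Vert\leq e^{49}\lambda$.

Suppose that $k\geq 3$ and let $y\in S_{Y_0}$. For $x=sz_1+tz_2+ry$ we have
\[
 |x|^{48}\ip{x}{u}=(s^2+t^2+r^2)^{24}\bigl(s\ip{z_1}{u}+t\ip{z_2}{u}+r\ip{y}{u}\bigr).
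\]
Each monomial on the right has exactly one odd exponent, whereas $s^at^{48-a}r$ has three when $a\in A$. Comparing the coefficients of this monomial, we get
\[
 \check R(z_1^a,z_2^{48-a},y)=T(z_1^a,z_2^{48-a},y,\nu).
\]
Hence the right-hand side has modulus at most $e^{49}\lambda$.

Suppose now that $k=2$. For $x=sz_1+tz_2$ and $a\in A$, the coefficient of $s^at^{49-a}$ in $|x|^{48}\ip{x}{u}$ is $\binom{24}{(a-1)/2}\ip{z_1}{u}$. Therefore
\begin{align*}
 \check R(z_1^a,z_2^{49-a})&=T(z_1^a,z_2^{49-a},\nu)-\kappa_a\ip{z_1}{u},\\
 \check R(z_1^{49})&=T(z_1^{49},\nu)-\ip{z_1}{u}.
\end{align*}
Subtracting $\kappa_a$ times the second identity from the first, we obtain
\[
 \bigl|T(z_1^a,z_2^{49-a},\nu)-\kappa_aT(z_1^{49},\nu)\bigr|\leq 2e^{49}\lambda.
\]
In both cases it remains to let $\lambda$ decrease to $\df(T,Y)$.
\end{proof}

Let $g$ be a random $50$-linear map on $\R^n$ whose $n^{50}$ coefficients in the canonical basis are independent centred Gaussian variables of variance $1/n$. Let $G$ be its symmetrisation, that is, the average of $g$ over all permutations of the arguments. The next lemma collects the standard Gaussian facts that we need.

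\begin{lemma}\label{lem:gauss}
The following assertions hold.
\begin{itemize}
 \item[(a)] If $v_1,\ldots,v_n$ is an orthonormal basis of $\R^n$, then the variables $G(v_{i_1},\ldots,v_{i_{50}})$, with $i_1\leq\cdots\leq i_{50}$, are independent centred Gaussians of variance at least $1/(50!\,n)$.
 \item[(b)] $\mathbb P(\Vert G\Vert>50)\leq 1/4$.
 \item[(c)] If $\xi\in\R^N$ has independent centred Gaussian coordinates of variance at least $\sigma^2>0$, then
 \[
  \mathbb P\bigl(|\xi-b|\leq s\sigma\sqrt N\bigr)\leq(s\sqrt e)^N\quad\text{for all } b\in\R^N\text{ and } s>0.
 \]
\end{itemize}
\end{lemma}

\begin{proof}
(a). By orthogonal invariance, the coefficients of $g$ in the basis $(v_i)$ are again independent centred Gaussians of variance $1/n$. Each variable in the statement is the average of these coefficients over the distinct rearrangements of $(i_1,\ldots,i_{50})$. There are at most $50!$ rearrangements, and different non-decreasing tuples have disjoint sets of rearrangements.

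(b). Let $\mathcal N$ be a $1/100$-net of $S_{\R^n}$ with at most $201^n$ elements. Replacing the arguments one at a time gives $\Vert g\Vert\leq\max_{\mathcal N^{50}}|g|+\Vert g\Vert/2$, so $\Vert G\Vert\leq\Vert g\Vert\leq 2\max_{\mathcal N^{50}}|g|$. The value of $g$ at a tuple of unit vectors is a centred Gaussian of variance $1/n$. Hence
\[
 \mathbb P(\Vert G\Vert>50)\leq 2\cdot 201^{50n}e^{-625n/2}\leq 1/4.
\]

(c). The density of $\xi$ is at most $(2\pi\sigma^2)^{-N/2}$, and a ball of radius $r$ in $\R^N$ has volume at most $(2\pi e/N)^{N/2}r^N$.
\end{proof}

\begin{theorem}\label{theo:form}
There is a universal constant $\eta\in(0,1/25]$ with the following property. For every $n\geq 3$ there is a form $T$ on $\R^n$ with $\Vert T\Vert\leq 1$ such that $\df(T,Y)\geq\eta$ for every subspace $Y$ with $2\leq\dim Y\leq n-1$.
\end{theorem}

\begin{proof}
Put $M:=2\sqrt{e\cdot 50!}$. In the first two steps we fix $k$ with $2\leq k\leq n-1$ and we write $m:=\min\{k,n-k\}$. Observe that $k(n-k)\geq nm/2$.

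\medskip
\textbf{First step:} For every $k$-frame $F$ and every $0<t\leq 1/M$,
\[
 \mathbb P\bigl(D(G,F)\leq t\bigr)\leq(Mt)^{4nm}.
\]

Write $F=(Y,z_1,z_2)$ and let $\nu_1,\ldots,\nu_{n-k}$ be an orthonormal basis of $Y^\perp$.

Assume first that $k\geq 3$, so that $n\geq 4$, and let $y_1,\ldots,y_{k-2}$ be an orthonormal basis of $Y_0$. Let $\xi$ be the random vector with coordinates
\[
 G(z_1^a,z_2^{48-a},y_i,\nu_j),\qquad a\in A,\quad i\leq k-2,\quad j\leq n-k.
\]
By Lemma \ref{lem:gauss}(a) these coordinates are independent. Their number is
\[
 N=24(k-2)(n-k)\geq 8k(n-k)\geq 4nm.
\]
For fixed $a$ they form a $(k-2)\times(n-k)$ matrix. If $D(G,F)\leq t$, this matrix has operator norm at most $t$, so the sum of the squares of its entries is at most $t^2\min\{k-2,n-k\}$. Since $\max\{k-2,n-k\}\geq(n-2)/2\geq n/4$, we have $\min\{k-2,n-k\}\leq 4(k-2)(n-k)/n$. Adding over $a\in A$ gives $|\xi|^2\leq 4t^2N/n$. Lemma \ref{lem:gauss}(c), with $\sigma^2=1/(50!\,n)$ and $s=2t\sqrt{50!}$, shows that this event has probability at most $(Mt)^N\leq(Mt)^{4nm}$.

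Assume now that $k=2$. Let $\xi$ and $b$ be the random vectors with respective coordinates
\[
 G(z_1^a,z_2^{49-a},\nu_j)\quad\text{and}\quad\kappa_aG(z_1^{49},\nu_j),\qquad a\in A,\quad j\leq n-2.
\]
The number of coordinates is $N=24(n-2)\geq 8n\geq 4nm$. By Lemma \ref{lem:gauss}(a), the coordinates of $\xi$ are independent and, because $49\notin A$, the vector $\xi$ is independent of $b$. If $D(G,F)\leq t$, then
\[
 |\xi-b|^2\leq 24t^2=\frac{t^2N}{n-2}\leq\frac{4t^2N}{n}.
\]
Conditioning on $b$, we conclude as before.

\medskip
\textbf{Second step:} For every $0<\theta\leq 1$ there is a set $\mathcal F_k$ of at most $(3/\theta)^{3nm}$ $k$-frames such that, for every $k$-frame $F$, some $F'\in\mathcal F_k$ satisfies
\[
 |D(T,F)-D(T,F')|\leq 102\,\theta\Vert T\Vert\quad\text{for every form } T.
\]

Encode each $k$-frame $(Y,z_1,z_2)$ by a triple $(V,z_1,z_2)$, where $V$ is an $n\times m$ matrix with orthonormal columns. These columns are chosen to span $Y$ if $k\leq n-k$, and to span $Y^\perp$ otherwise. The codes lie in the unit ball of a space of dimension $nm+2n\leq 3nm$, with the norm $\max\{\Vert V\Vert_{\mathrm{op}},|z_1|,|z_2|\}$. Choose a $\theta$-net of the set of codes with at most $(3/\theta)^{3nm}$ elements, and let $\mathcal F_k$ consist of the corresponding frames.

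Suppose that the codes of $F$ and $F'$ are at distance at most $\theta$. The orthogonal projection onto $Y^\perp$ is $I-VV^t$ or $VV^t$, so it changes by at most $2\theta$ in operator norm when $F$ is replaced by $F'$. The orthogonal projection onto $Y$ changes by the same amount, and so the one onto $Y_0$ changes by at most $6\theta$. Write $\nu$ and $y$ in the definition of $D$ as the images of arbitrary vectors of $B_{\R^n}$ under these projections. By multilinearity, $D(T,\cdot)$ changes by at most $2(49+2)\theta\Vert T\Vert$ if $k=2$, and by at most $(48+6+2)\theta\Vert T\Vert$ if $k\geq 3$.

\medskip
\textbf{Third step:} Choice of the form.

Define $\theta$ by $27(5101M)^4\theta=1/4$ and put $t:=5101\,\theta$, so that $t\leq 1/M$. By the first two steps, for each $k$ the probability that $D(G,F')\leq t$ for some $F'\in\mathcal F_k$ is at most
\[
 (3/\theta)^{3nm}(5101M\theta)^{4nm}=4^{-nm}\leq 4^{-n}.
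\]
Since $(n-2)4^{-n}\leq 1/4$, Lemma \ref{lem:gauss}(b) provides a realisation of $G$ such that $\Vert G\Vert\leq 50$ and $D(G,F')>t$ for all $k$ and all $F'\in\mathcal F_k$. By the second step, $D(G,F)>t-5100\,\theta=\theta$ for every $k$ and every $k$-frame $F$.

Put $T:=G/50$. Every subspace $Y$ with $2\leq\dim Y\leq n-1$ is part of a frame, so Lemma \ref{lem:coefficients} gives $\df(T,Y)\geq\theta/(100e^{49})$. We take this number as $\eta$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{theo:main}
There is a universal constant $c\in(0,1)$ such that, for every $n\geq 3$ and every $0<\e\leq 1$, there is a $(1+\e)$-Euclidean norm on $\R^n$ for which
\[
 \Vert P\Vert\geq 1+c\,\e^2
\]
holds for every projection $P$ with $2\leq\rank P\leq n-1$.
\end{theorem}

\begin{proof}
Let $\eta$ and $T$ be given by Theorem \ref{theo:form} and put $\tau:=\eta\e/4$. By Lemma \ref{lem:norm} and Corollary \ref{cor:projection}, the norm $\Vert\cdot\Vert_{T,\tau}$ has the required properties with $c:=(\eta^2/2000)^2$.
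\end{proof}

Taking $\e=1$ and recalling the upper bound of \cite{CL,DL}, we get the following.

\begin{corollary}
For every $n\geq 3$ we have $1+c\leq\rho_n\leq 4/3$. In particular, there is an $n$-dimensional normed space in which every projection onto a hyperplane has norm at least $1+c$.
\end{corollary}

\section{Renormings of the Hilbert space}\label{sec:hilbert}

In this section $\eta$ and $c$ are the constants of Theorems \ref{theo:form} and \ref{theo:main}.

\subsection{Projections of finite rank}

Since $\eta$ does not depend on the dimension, the forms of Theorem \ref{theo:form} can be combined into a single one.

\begin{proposition}\label{prop:infiniteform}
There is a form $T$ on $\ell_2$ with $\Vert T\Vert\leq 1$ such that $\df(T,Y)\geq\eta$ for every finite-dimensional subspace $Y$ with $\dim Y\geq 2$.
\end{proposition}

\begin{proof}
For $n\geq 3$, let $T_n$ be the form on $\R^n$ given by Theorem \ref{theo:form}. Fix a non-principal ultrafilter $\mathcal U$ over $\{3,4,\ldots\}$ and let $H$ be the ultraproduct of the Euclidean spaces $\R^n$. It is an infinite-dimensional Hilbert space, and
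\[
 \widetilde T\bigl((x_{1,n})_{\mathcal U},\ldots,(x_{50,n})_{\mathcal U}\bigr):=\lim_{\mathcal U}T_n(x_{1,n},\ldots,x_{50,n})
\]
defines a form on $H$ of norm at most $1$.

Let $Y\subset H$ have finite dimension $k\geq 2$, with orthonormal basis $(y_{i,n})_{\mathcal U}$, $i\leq k$. By the Gram--Schmidt process we may assume that $y_{1,n},\ldots,y_{k,n}$ are orthonormal for all $n>k$. Let $Y_n$ be their span. For $n>k$, choose $\nu_n\in B_{Y_n^\perp}$ such that
\[
 \inf_{u\in Y_n}\ \max_{y\in S_{Y_n}}\bigl|T_n(y^{49},\nu_n)-\ip{y}{u}\bigr|\geq\eta-1/n.
\]
Then $\nu:=(\nu_n)_{\mathcal U}\in B_{Y^\perp}$. Any $u\in Y$ can be written as $(u_n)_{\mathcal U}$ with $u_n\in Y_n$. Pick $y_n\in S_{Y_n}$ with $|T_n(y_n^{49},\nu_n)-\ip{y_n}{u_n}|\geq\eta-1/n$. The $k$ coordinates of $y_n$ converge along $\mathcal U$, so $y:=(y_n)_{\mathcal U}\in S_Y$, and $|\widetilde T(y^{49},\nu)-\ip{y}{u}|\geq\eta$. This shows that $\df(\widetilde T,Y)\geq\eta$.

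It remains to pass to a separable subspace. Define a bounded $49$-linear map $\mu:H^{49}\to H$ by
\[
 \ip{\mu(x_1,\ldots,x_{49})}{x}=\widetilde T(x_1,\ldots,x_{49},x).
\]
Take the smallest set which contains a given infinite orthonormal sequence and is closed under $\mu$ and under rational linear combinations. This set is countable, and its closure $H_0$ is a separable infinite-dimensional subspace with $\mu(H_0^{49})\subset H_0$. Let $T$ be the restriction of $\widetilde T$ to $H_0$.

Suppose that $Y\subset H_0$ and that $\nu\in B_H$ is orthogonal to $Y$. The orthogonal projection $\nu_0$ of $\nu$ onto $H_0$ belongs to $B_{H_0}$ and is orthogonal to $Y$. Moreover, $\widetilde T(y^{49},\nu)=T(y^{49},\nu_0)$ for every $y\in Y$. Hence $\df(T,Y)\geq\df(\widetilde T,Y)$, and we finish by identifying $H_0$ with $\ell_2$.
\end{proof}

\subsection{Projections of infinite rank}

A set $C\subset S_{\ell_2}$ is \textit{asymptotic} if it is at distance zero from $S_Z$ for every closed infinite-dimensional subspace $Z$ of $\ell_2$. We will use the following consequence of the sequential distortability of $\ell_2$.

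\begin{theorem}[Odell and Schlumprecht \cite{OS}]\label{theo:OS}
There are asymptotic sets $C_i\subset S_{\ell_2}$, $i\in\mathbb N$, such that $|\ip{f}{f'}|\leq 1/4$ whenever $f\in C_i$, $f'\in C_j$ and $i\neq j$.
\end{theorem}

The idea of building an equivalent norm out of such a sequence of sets goes back to Gowers and Maurey \cite{GM}. Here we use the set $C_i$ to create a corner of the unit ball in a prescribed direction $v_i$. The range of a projection of infinite rank comes arbitrarily close to every $C_i$, so it meets corners in all directions.

\begin{theorem}\label{theo:hilbert}
There is a universal constant $c'>0$ such that, for every $0<\e\leq 1$, there is a $(1+\e)$-Euclidean norm $\nn{\cdot}$ on $\ell_2$ for which
\[
 \nn{P}\geq 1+c'\e^4
\]
holds for every non-trivial projection $P$.
\end{theorem}

\begin{proof}
Let $T$ be given by Proposition \ref{prop:infiniteform} and put $\tau:=\eta\e/4$, $\beta:=c\,\e^2$ and $\gamma:=\beta/8$. Write $\Vert\cdot\Vert$ for $\Vert\cdot\Vert_{T,\tau}$. Let $(C_i)$ be as in Theorem \ref{theo:OS} and let $(v_i)$ be a dense sequence in $\frac14S_{\ell_2}$. Define
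\[
 q_i(x):=\sup_{f\in C_i}|\ip{x}{f}|+|\ip{x}{v_i}|,\qquad q(x):=\sup_{i\in\mathbb N}q_i(x),
\]
and $\nn{x}:=\Vert x\Vert+\gamma q(x)$. The function $q$ is a seminorm and $q(x)\leq\frac54|x|\leq 2\Vert x\Vert$. Hence $\nn{\cdot}$ is a norm with
\begin{equation}\label{eq:close}
 \Vert x\Vert\leq\nn{x}\leq(1+\beta/4)\Vert x\Vert.
\end{equation}
It is $(1+\e)$-Euclidean, because $(1+\tau)(1+\beta/4)\leq 1+\e$.

\medskip
\textbf{First step:} If $P$ has finite rank at least two, then $\nn{P}\geq 1+\beta/2$.

Corollary \ref{cor:projection} gives $\Vert P\Vert\geq 1+\beta$. By \eqref{eq:close},
\[
 \nn{P}\geq\frac{1+\beta}{1+\beta/4}\geq 1+\frac\beta2.
\]

\medskip
\textbf{Second step:} If $P\neq I$ has infinite rank, then $\nn{P}\geq 1+10^{-5}\gamma^2$.

Let $Y$ be the range of $P$. Choose $w\in\ker P$ with $|w|=1$ and $y\in S_Y$ orthogonal to $w$. The subspace $Z:=Y\cap\{y,w\}^\perp$ is closed and infinite-dimensional. The vector $v:=(y+w)/(4\sqrt2)$ is orthogonal to $Z$ and satisfies
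\[
 |v|=1/4,\qquad\ip{y}{v}\geq 1/6,\qquad\ip{y-w}{v}=0.
\]
Fix $0<\zeta\leq 1/10$. Choose $i$ with $|v_i-v|<\zeta$, and then $f\in C_i$ and $z\in S_Z$ with $|f-z|<\zeta$. Put
\[
 s:=\gamma/4000,\qquad h:=s(y-w),\qquad x_\pm:=z\pm h.
\]
Then $|h|^2=2s^2$, $|h|\leq 1/50$ and $Px_\pm=z\pm sy$.

We first bound $\nn{Px_\pm}$ from below. Since $|z\pm sy|\leq 2$,
\[
 q(Px_\pm)\geq\ip{z\pm sy}{f}+|\ip{z\pm sy}{v_i}|\geq(1-2\zeta)+(s/6-2\zeta).
\]
Also $\Vert Px_+\Vert+\Vert Px_-\Vert\geq 2\Vert z\Vert$ by the triangle inequality. Consequently,
\begin{equation}\label{eq:lower}
 \nn{Px_+}+\nn{Px_-}\geq 2\Vert z\Vert+2\gamma+\gamma s/3-8\gamma\zeta.
\end{equation}

Next we bound $\nn{x_\pm}$ from above. We have $|x_\pm|=(1+2s^2)^{1/2}\leq 1+s^2$ and $\ip{x_\pm}{v}=0$, so $q_i(x_\pm)\leq 1+s^2+2\zeta$. If $j\neq i$ and $f'\in C_j$, then
\[
 |\ip{x_\pm}{f'}|\leq|\ip{f}{f'}|+|z-f|+|h|\leq\tfrac14+\tfrac1{10}+\tfrac1{50}.
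\]
As $|\ip{x_\pm}{v_j}|\leq 1/2$, this gives $q_j(x_\pm)\leq 1$. Hence $q(x_\pm)\leq 1+s^2+2\zeta$. By \eqref{eq:smooth}, $\Vert x_+\Vert+\Vert x_-\Vert\leq 2\Vert z\Vert+600s^2$. Therefore
\begin{equation}\label{eq:upper}
 \nn{x_+}+\nn{x_-}\leq 2\Vert z\Vert+2\gamma+602s^2+4\gamma\zeta\leq 3,
\end{equation}
where the last inequality uses $\Vert z\Vert\leq 1.01$ and $\gamma\leq 1/8$.

Since $\nn{P}\geq 1$, inequalities \eqref{eq:lower} and \eqref{eq:upper} give
\begin{align*}
 3(\nn{P}-1)&\geq(\nn{P}-1)\bigl(\nn{x_+}+\nn{x_-}\bigr)\\
 &\geq\nn{Px_+}+\nn{Px_-}-\nn{x_+}-\nn{x_-}\\
 &\geq\gamma s/3-602s^2-12\gamma\zeta\\
 &\geq 3\cdot 10^{-5}\gamma^2-12\gamma\zeta.
\end{align*}
Letting $\zeta\to 0$ completes the second step.

\medskip
The two steps together prove the theorem with $c':=10^{-5}c^2/64$.
\end{proof}

\begin{remark}
The first step shows that, for the same norm, the non-trivial projections of finite rank satisfy the better estimate $\nn{P}\geq 1+c\,\e^2/2$.
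\end{remark}

\section{Connections with other properties}\label{sec:other}

We end with an observation, immediate from classical results, on the spaces in which such a uniform bound can hold. Recall that $X$ is \textit{uniformly non-square} if there is $\delta>0$ such that no plane in $X$ is $(1+\delta)$-isomorphic to $\ell_1^2$.

\begin{proposition}
Let $X$ be a Banach space of dimension at least three and let $\delta>0$. If every non-trivial projection on $X$ has norm at least $1+\delta$, then $X$ is uniformly non-square, reflexive and separable.
\end{proposition}

\begin{proof}
The space $\ell_1^2$ is isometric to $\ell_\infty^2$. By the Hahn--Banach theorem, a plane which is $(1+\delta/2)$-isomorphic to it is the range of a projection of norm at most $1+\delta/2$. Hence $X$ is uniformly non-square, and it is reflexive by James's theorem \cite{Jam}. By a theorem of Lindenstrauss \cite{Lin}, every separable subspace of a reflexive space is contained in the range of a norm-one projection with separable range. Applied to a plane in $X$, this produces a projection which must be the identity. So $X$ is separable.
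\end{proof}

In particular, Theorem \ref{theo:hilbert} has no counterpart for non-separable Hilbert spaces.

Finally, if a norm is $(1+\e)$-Euclidean, then every orthogonal projection has norm at most $1+\e$. We do not know whether this trivial bound gives the right order of magnitude.

\begin{question}
Can $c\,\e^2$ be replaced by a universal multiple of $\e$ in Theorem \ref{theo:main}? Does the sequence $(\rho_n)$ converge and, if so, what is its limit?
\end{question}

\end{document}
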